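# Capitulation and the cohomology of the units: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive both of González-Avilés's exact sequences for the kernel and cokernel of the $S$-capitulation map, for every finite Galois extension of global fields, from a single Mayer–Vietoris sequence.

## 0. Introduction

Consider a finite Galois extension $K/F$ of global fields with group $G$, and a nonempty finite set $S$ of primes of $F$ which includes the archimedean ones. Extending ideals defines the *capitulation map* $j\colon C_{F,S}\to C_{K,S}^G$ on $S$-class groups. Its link with the units goes back to Hilbert's Theorem 94 and was put in cohomological form by Iwasawa [6]. Ramified extensions were studied by Brumer and Rosen [2], Schmithals [10] and van der Wall (see [5, Remark 2.6]).

The general results are the two main theorems of González-Avilés [5]. The first [5, Theorem 2.4] is a four-term exact sequence relating $\operatorname{Ker}j$ to $H^1(G,U_{K,S})$. The second [5, Theorem 3.3] is a six-term exact sequence relating $\operatorname{Coker}j$ to $H^2(G,U_{K,S})$ and to a group $B$ of Brauer classes, whose order it determines. The last terms of that sequence originate with Auslander–Brumer and Chase–Harrison–Rosenberg [4]; see [11] for a treatment of such sequences by mapping cones.

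The proof in [5] is built on the group of principal ideals. It has five steps:

1. a snake lemma comparing the ideals of $F$ with the ambiguous ideals of $K$;
2. separate computations of the ambiguous ideals and of the local groups $H^1(G_w,U_w)$;
3. a comparison of these computations on cocycles, to recognize the localization map;
4. a splicing with the Auslander–Brumer sequence, which is quoted;
5. a further local–global diagram, to compute $B$.

The later accounts [3, 9] of the first theorem also take the ideal-theoretic route.

Here we use instead the group $N$ of *idèles* whose ideal is principal. It is the product of $K^*$ and the group $V$ of $S$-idèles, and these two groups meet in $U_{K,S}$. We read both theorems, in full generality, from the cohomology sequence of
$$1\to U_{K,S}\to K^*\times V\to N\to 1 .$$
The middle term has a global factor and a local factor. As a result, the localization map is already one of the arrows, and the global and local descriptions of $B$ are the two projections of one group. None of the five steps is needed.

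Section 1 fixes notation and lists the textbook facts we use. Sections 2 and 3 contain the whole proof: Theorems 2.2 and 3.2 are Theorems 2.4 and 3.3 of [5]. Section 4 recovers the two consequences highlighted in [5], one of them with a better bound. An Appendix evaluates the local integers that occur in the order of $B$. No result of [5] is used.

The closest earlier argument known to us is that of Biswas [1], who treats cyclic extensions of number fields by means of the module $V/U_{K,S}$. Our identifications (5) are the analogues of his Theorem 1.1. He uses the vanishing of $H^1$ of the idèle class group, and he reaches the strongly ambiguous classes through the ambiguous class number formula. The terms $B$ and $H^1(G,C_{K,S})$ do not appear in his sequences. Keeping $K^*$ as a factor, instead of dividing by it, removes both of these inputs and supplies the missing terms. The Mayer–Vietoris sequence of two subgroups is itself a standard device; for another use with idèles, see [7, §2].

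## 1. Notation and standard facts

Let $K/F$, $G$ and $S$ be as above. Write $[M]$ for the order of a finite group $M$, and abbreviate $H^i(G,M)$ to $H^i(M)$. Let $R$ be the set of non-archimedean primes of $F$ ramified in $K$, and put $S'=S\cup R$. Above each prime $v$ of $F$ choose a prime $w$ of $K$, with decomposition group $G_w$. For non-archimedean $v$, let $e_v$ be the ramification index and $U_w$ the unit group of $K_w$.

We write $U=U_{K,S}$, $\mathcal I=\mathcal I_{K,S}$ and $C=C_{K,S}$ for the groups of $S$-units, fractional $S$-ideals and $S$-ideal classes of $K$. The classes which contain a $G$-invariant ideal form the group of *strongly ambiguous classes*
$$C^G_{\rm trans}=\operatorname{Im}[\mathcal I^G\to C^G]=\operatorname{Ker}[C^G\to H^1(K^*/U)].$$
Extended ideals are invariant, so $j$ induces a map $j'\colon C_{F,S}\to C^G_{\rm trans}$, and $\operatorname{Coker}j'$ is a subgroup of $\operatorname{Coker}j$. As in [5, (14)], put
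$$B=\mathrm B(\mathcal O_{F,S},\mathcal O_{K,S})=\operatorname{Ker}[H^2(K^*)\to H^2(\mathcal I)].$$

Let $J$ be the idèle group of $K$, so that $J^G$ is the idèle group of $F$. Let $V\subset J$ consist of the idèles which are units at all primes not above $S$. Its component $V_w$ is $K_w^*$ if $v\in S$, and $U_w$ otherwise. Passing from an idèle to its ideal gives
$$J/V=\mathcal I,\qquad K^*\cap V=U,\qquad J/K^*V=C,\qquad J^G/F^*V^G=C_{F,S},\tag{1}$$
and $j$ is induced by the inclusion $J^G\subset J$.

We use three standard facts; see [12, §§7, 9–11] or [8, §§7.1, 8.1].

**(a) Hilbert's Theorem 90.** We have $H^1(K^*)=0$ and $H^1(G_w,K_w^*)=0$.

**(b) Semilocal theory.** Let $i\ge1$. Then $H^i(G_w,U_w)=0$ for unramified non-archimedean $v$. By Shapiro's lemma, restriction to $G_w$ followed by projection to the $w$-component gives isomorphisms
$$H^i(J)=\bigoplus_{v}H^i(G_w,K_w^*),\qquad H^i(V)=\bigoplus_{v\in S'}H^i(G_w,V_w),\qquad H^i(\mathcal I)=\bigoplus_{v\notin S}H^i(G_w,\mathbb Z).$$

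**(c) Invariants of Brauer classes.** The map $\operatorname{inv}_v$ identifies $H^2(G_w,K_w^*)$ with the subgroup of order $[K_w:F_v]$ of $\mathbb Q/\mathbb Z$, and the sequence
$$0\to H^2(K^*)\to H^2(J)\xrightarrow{\ \sum\operatorname{inv}_v\ }\mathbb Q/\mathbb Z$$
is exact.

The same three tools are used in [5]. As there, (c) is needed only to compute $B$.

Since $H^1(G_w,\mathbb Z)=0$, facts (a) and (b) give
$$H^1(K^*)=H^1(J)=H^1(\mathcal I)=0,\qquad H^1(V)=\bigoplus_{v\in R\setminus S}H^1(G_w,U_w).\tag{2}$$
The map $\lambda\colon H^1(U)\to H^1(V)$ induced by $U\subset V$ restricts a cocycle to each $G_w$ and views its values in $U_w$. It is therefore the *localization map* of [5].

## 2. The capitulation kernel

Put $N=K^*V$. By (1), we have exact sequences of $G$-modules
$$1\to U\xrightarrow{\ u\mapsto(u,u)\ }K^*\times V\xrightarrow{\ (a,y)\mapsto a/y\ }N\to1\tag{3}$$
and
$$1\to N\to J\to C\to1.\tag{4}$$
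As $H^1(J)=0$, the cohomology sequence of (4) begins
$$1\to N^G\to J^G\to C^G\xrightarrow{\ \delta\ }H^1(N)\to0 .$$
Dividing the first two groups by $F^*V^G$ turns the middle arrow into $j$. Hence
$$\operatorname{Ker}j=N^G/F^*V^G,\qquad \delta\colon\operatorname{Coker}j\xrightarrow{\ \sim\ }H^1(N).\tag{5}$$
The first of these groups is the cokernel of $(K^*\times V)^G\to N^G$. Since $H^1(K^*)=0$, the cohomology sequence of (3) therefore reads
$$\begin{aligned}0\to\operatorname{Ker}j&\to H^1(U)\xrightarrow{\ \lambda\ }H^1(V)\xrightarrow{\ \mu\ }\operatorname{Coker}j\\&\to H^2(U)\to H^2(K^*)\oplus H^2(V)\xrightarrow{\ \nu\ }H^2(N)\to H^3(U).\end{aligned}\tag{6}$$

**Lemma 2.1.** *The image of $\mu$ is $\operatorname{Coker}j'$.*

*Proof.* Let $c\in C^G$. The cocycles in the class $\delta(c)$ are exactly the maps $\sigma\mapsto\sigma(x)/x$, where $x$ runs over the idèles representing $c$. Such a map takes its values in $V$ if and only if the ideal $xV$ is $G$-invariant. So $\delta(c)$ comes from $H^1(V)$ if and only if $c\in C^G_{\rm trans}$. ∎

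The first line of (6) is now the first theorem.

**Theorem 2.2.** *The sequence*
$$0\to\operatorname{Ker}j\to H^1(G,U_{K,S})\xrightarrow{\ \lambda\ }\bigoplus_{v\in R\setminus S}H^1(G_w,U_w)\to\operatorname{Coker}j'\to0$$
*is exact.* ∎

We also obtain [5, Corollary 2.5].

**Corollary 2.3.** *The image of $\operatorname{Ker}j$ in $H^1(U)$ consists of the classes of the $U$-valued cocycles $\sigma\mapsto\sigma(\beta)/\beta$, where $\beta\in K^*$ and $e_v\mid\operatorname{ord}_w(\beta)$ for all $v\in R\setminus S$.*

*Proof.* By (a), every cocycle has the form $\sigma(\beta)/\beta$ with $\beta\in K^*$. It becomes trivial in $H^1(G_w,U_w)$ exactly when $\beta\in F_v^*U_w$, that is, when $e_v\mid\operatorname{ord}_w(\beta)$. ∎

## 3. The capitulation cokernel

We turn to the second line of (6). Again because $H^1(J)=0$, sequence (4) identifies $H^1(C)$ with the kernel of $H^2(N)\to H^2(J)$. The inverse image of this subgroup under $\nu$ is
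$$X=\{(a,b)\in H^2(K^*)\oplus H^2(V): a\text{ and }b\text{ have the same image in }H^2(J)\}.$$
We have $X\supset\operatorname{Ker}\nu$ and $\nu(X)=\operatorname{Im}\nu\cap H^1(C)$. Thus (6) stays exact when the source and target of $\nu$ are replaced by $X$ and $H^1(C)$. By Lemma 2.1, this gives the exact sequence
$$0\to\operatorname{Coker}j'\to\operatorname{Coker}j\to H^2(U)\to X\to H^1(C)\to H^3(U).\tag{7}$$

It remains to identify $X$. For $v\in S'$ put $d_v=[H^2(G_w,V_w)]$, so that
$$d_v=\begin{cases}[K_w:F_v]&\text{if }v\in S,\\ [H^2(G_w,U_w)]&\text{if }v\in R\setminus S,\end{cases}$$
and let $D$ be the least common multiple of the $d_v$. These are the integers of [5, (18), (19)].

**Lemma 3.1.** *The two projections of $X$ induce isomorphisms*
$$B\xleftarrow{\ \sim\ }X\xrightarrow{\ \sim\ }\operatorname{Ker}\Big[\bigoplus_{v\in S'}d_v^{-1}\mathbb Z/\mathbb Z\xrightarrow{\ \Sigma\ }D^{-1}\mathbb Z/\mathbb Z\Big],$$
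*and the summation map $\Sigma$ is surjective.*

*Proof.* Since $J/V=\mathcal I$ and $H^1(\mathcal I)=0$, the sequence
$$0\to H^2(V)\to H^2(J)\to H^2(\mathcal I)\tag{8}$$
is exact. So a class $a\in H^2(K^*)$ belongs to a pair $(a,b)\in X$ if and only if $a\in B$, and $b$ is then unique.

In the same way, by (c), a class $b\in H^2(V)$ belongs to a pair $(a,b)\in X$ if and only if its invariants have sum zero, and $a$ is then unique.

By (b), (8) and (c), the map $\operatorname{inv}_v$ embeds the summand $H^2(G_w,V_w)$ of $H^2(V)$ in a finite subgroup of $\mathbb Q/\mathbb Z$. Its image has order $d_v$, so it is $d_v^{-1}\mathbb Z/\mathbb Z$. These subgroups together generate $D^{-1}\mathbb Z/\mathbb Z$. ∎

Substituting $B$ for $X$ in (7) proves the second theorem.

**Theorem 3.2.** *The sequence*
$$\begin{aligned}0\to\operatorname{Coker}j'&\to\operatorname{Coker}j\to H^2(G,U_{K,S})\to\mathrm B(\mathcal O_{F,S},\mathcal O_{K,S})\\&\to H^1(G,C_{K,S})\to H^3(G,U_{K,S})\end{aligned}$$
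*is exact, and $\mathrm B(\mathcal O_{F,S},\mathcal O_{K,S})$ has order $\big(\prod_{v\in S'}d_v\big)/D$.* ∎

**Remark 3.3.** Projection onto $K^*$ and reduction modulo $V$ carry (3) and (4) to the sequences
$$1\to U\to K^*\to K^*/U\to1,\qquad 1\to K^*/U\to\mathcal I\to C\to1$$
used in [5], and they induce the identity on $U$ and $C$. By naturality of connecting homomorphisms, the arrows of Theorem 3.2 are those of [5]. In particular, $\operatorname{Coker}j\to H^2(U)$ is induced by the transgression, and $H^2(U)\to B$ by the inclusion $U\subset K^*$.

## 4. Two applications

Put $n=[K:F]$. For cyclic $K/F$, Theorem 2.7 of [5] bounds $[\operatorname{Ker}j]$ from below by $n/\gcd(n,\prod_{v\in S'}d_v)$. This number divides $n/D$, so the next statement contains that theorem.

**Theorem 4.1.** *If $K/F$ is cyclic, then $n/D$ divides $[\operatorname{Ker}j]$.*

*Proof.* We reduce to the classical case of Hilbert's Theorem 94. The integer $d_v$ is the order of the decomposition group if $v\in S$, and of the inertia group if $v\in R\setminus S$ (Proposition A.1). As $G$ is cyclic, these groups generate its subgroup of order $D$. The fixed field $L$ of that subgroup is unramified of degree $n/D$ over $F$, and every prime of $S$ splits completely in it.

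Let $\Gamma=\operatorname{Gal}(L/F)$. By Theorem 2.2 for $L/F$, the classes which capitulate in $L$ form a subgroup of $\operatorname{Ker}j$ isomorphic to $H^1(\Gamma,U_{L,S})$. The formula for the Herbrand quotient of the $S$-units [12, proof of Theorem 8.3] states that
$$\frac{[\widehat H^0(\Gamma,U_{L,S})]}{[H^1(\Gamma,U_{L,S})]}=\frac{\prod_{v\in S}[L_w:F_v]}{[L:F]}.$$
The right side is $1/[L:F]$, so the order of this subgroup is a multiple of $n/D$. ∎

The following is [5, Theorem 3.7], deduced as it is there.

**Theorem 4.2.** *If $n$ is prime to $[C]$, then $H^2(G,U_{K,S})$ is naturally isomorphic to the kernel of the map $\Sigma$ of Lemma 3.1.*

*Proof.* The hypothesis gives $H^1(C)=0$. It also shows that each $c\in C^G$ equals $b^n$ for some $b\in C^G$. Then $c=\prod_{\sigma\in G}\sigma(b)=j(N_{K/F}b)$, so $\operatorname{Coker}j=0$. Now apply Theorem 3.2 and Lemma 3.1. ∎

## Appendix

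It is shown in [5, Proposition A.1] that $[H^2(G_w,U_w)]$ divides $e_v^2$. The usual comparison with an unramified extension gives the exact value. We claim no novelty for this fact, and Sections 2 and 3 do not use it.

**Proposition A.1.** *For every non-archimedean $v$, the group $H^2(G_w,U_w)$ is cyclic of order $e_v$.*

*Proof.* Let $M/F_v$ be unramified of degree $m=[K_w:F_v]$, and put $E=K_wM$ and $\Delta=\operatorname{Gal}(E/F_v)$. Since $E/K_w$ is unramified, $\operatorname{ord}_E$ restricts to $\operatorname{ord}_w$ on $K_w^*$ and to $e_v\operatorname{ord}_M$ on $M^*$.

By Hilbert's Theorem 90 and the local part of (c), inflation identifies both $H^2(G_w,K_w^*)$ and $H^2(\operatorname{Gal}(M/F_v),M^*)$ with the subgroup $A$ of order $m$ of the cyclic group $H^2(\Delta,E^*)$. Inflation is also injective on $H^2(-,\mathbb Z)=\operatorname{Hom}(-,\mathbb Q/\mathbb Z)$. So the kernel of $\operatorname{ord}_E\colon A\to H^2(\Delta,\mathbb Z)$ can be computed from either field.

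Computed from $K_w$, this kernel is $H^2(G_w,U_w)$, because $H^1(G_w,\mathbb Z)=0$. Computed from $M$, it is the $e_v$-torsion of $A$, because the units of $M$ have trivial $H^2$ and so $\operatorname{ord}_M$ is injective on $H^2$. Since $e_v$ divides $m$, the result follows. ∎

## References

1. S. Biswas, *Capitulation, unit groups, and the cohomology of $S$-idèle classes*, arXiv:1610.00733.
2. A. Brumer and M. Rosen, *Class number and ramification in number fields*, Nagoya Math. J. **23** (1963), 97–101.
3. J.-L. Chabert, *From Pólya fields to Pólya groups: (I) Galoisian extensions*, arXiv:1805.11585.
4. S. U. Chase, D. K. Harrison and A. Rosenberg, *Galois theory and Galois cohomology of commutative rings*, Mem. Amer. Math. Soc. **52** (1965), 15–33.
5. C. D. González-Avilés, *Capitulation, ambiguous classes and the cohomology of the units*, arXiv:math/0605586. Statement numbers refer to this version.
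6. K. Iwasawa, *A note on the group of units of an algebraic number field*, J. Math. Pures Appl. **35** (1956), 189–192.
7. J. Li and C.-F. Yu, *The Chevalley–Gras formula over global fields*, arXiv:2001.11413.
8. J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.
9. A. Rajaei and A. Maarefparvar, *Relative Pólya group and Pólya dihedral extensions of $\mathbb Q$*, arXiv:1807.04744.
10. B. Schmithals, *Kapitulation der Idealklassen und Einheitenstruktur in Zahlkörpern*, J. Reine Angew. Math. **358** (1985), 43–60.
11. M. Takeuchi, *The mapping cone method and the Hattori–Villamayor–Zelinsky sequences*, J. Math. Soc. Japan **35** (1983), no. 3.
12. J. Tate, *Global class field theory*, in: Algebraic Number Theory (J. W. S. Cassels and A. Fröhlich, eds.), Academic Press, 1967, 162–203.
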